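\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Isomorphism Conjecture for Baumslag-Solitar groups]{A short proof of the Isomorphism Conjecture for Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the K- and L-theoretic Isomorphism Conjecture, with coefficients in an additive category and finite wreath products, for all Baumslag-Solitar groups.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the following theorem of Farrell and Wu \cite{FW}. Here $BS(m,n)=\langle a,b \mid b^{-1}a^mb=a^n\rangle$, where $m$ and $n$ are nonzero integers.

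\begin{mainthm}
Every group $BS(m,n)$ satisfies the K- and L-theoretic Isomorphism Conjecture with coefficients in any additive category, and so does its wreath product with any finite group.
\end{mainthm}

\begin{rem}
Gandini, Meinert and R\"uping \cite{GMR} obtained the theorem independently, as a case of their result on graphs of abelian groups. The later results \cite{Wu} on graphs of virtually cyclic groups and \cite{BKW} on free-by-cyclic groups also lead to it, but their proofs use \cite{GMR}.
\end{rem}

Both \cite{FW} and \cite{GMR} map the group to a solvable group $\Gamma$, quote Wegner's theorem on solvable groups \cite{W} for $\Gamma$, and study the preimages of cyclic subgroups. To do so they determine a quotient graph of groups and glue CAT(0) spaces along its finite subgraphs. We keep the map to $\Gamma$ and omit this construction. A finitely generated subgroup with cyclic image either misses $\langle a\rangle$ and is free, or contains a central power of $a$ and is virtually the product of a free group and $\Z$. The argument is the same for all $m$ and $n$. With Wegner's theorem granted, as in the earlier proofs, \emph{the whole proof is the half page of Section \ref{main}}. The conclusion about these subgroups is familiar from the theory of unimodular generalized Baumslag-Solitar groups \cite{Le}, and a central cyclic subgroup was used by Gandini and R\"uping \cite[Lemma 2.3]{GR} to treat balanced graphs of cyclic groups. Our point is that the map to $\Gamma$ supplies the central element directly, with no graph of groups to examine.

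Wegner's theorem is deep, and it already contains the case $BS(1,n)$. So that no work is hidden in it, Section \ref{solv} gives a direct proof for the one group $\Gamma$ that we need. Farrell and Wu applied the Farrell-Hsiang method to $BS(1,n)$ in \cite{FW1} and to more general semidirect products in \cite{FW2}, by way of flow spaces and the long thin covers of \cite{BLR}. Wegner combined it with a transfer to a space on which the group acts. We use the Farrell-Hsiang method too, and replace these geometric constructions by a greedy choice of a subset of $\Z$. That choice is a form of Krieger's marker lemma \cite{Kr}; see \cite{Sz,HW} for versions involving general position and short orbits. The rescaling step follows \cite{FW1}, and the use of two primes to control hyperelementary subgroups is a known device, see for example \cite{KUWW}.

\section{General results on FJCw}

As in \cite{W}, a group $G$ satisfies \emph{FJCw} if $G\wr F$ satisfies the K- and L-theoretic Isomorphism Conjecture with coefficients in additive categories for every finite group $F$. Thus the Main Theorem says that $BS(m,n)$ satisfies FJCw. We use the following general facts. The last one is needed only in Section \ref{solv}. A finite group is \emph{hyperelementary} if it has a cyclic normal subgroup whose index is a power of a prime.

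\begin{prop}\label{known}
\mbox{}
\begin{enumerate}
\item FJCw passes to subgroups, finite direct products, overgroups of finite index and directed unions.
\item Free groups and abelian groups satisfy FJCw.
\item Let $\phi\colon G\to Q$ be surjective. If FJCw holds for $Q$ and for $\phi^{-1}(C)$ whenever $C\le Q$ is cyclic or trivial, then it holds for $G$.
\item Let $G$ be a finitely generated group with a left invariant word metric. Then $G$ satisfies FJCw if there is an $N$ such that for every integer $\nu\ge1$ there is a finite quotient $\alpha\colon G\to Q$ with the following property. For each hyperelementary $H\le Q$, the group $\Lambda=\alpha^{-1}(H)$ has a cell preserving simplicial action with abelian stabilizers on a simplicial complex $E$ of dimension at most $N$, and there is a $\Lambda$-map $f\colon G\to E$ sending points at distance less than $\nu$ to points at $\ell^1$-distance less than $1/\nu$.
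\end{enumerate}
\end{prop}

For (1)--(3) see Proposition 2.17, Examples 2.18 and 2.21, and Proposition 2.22 of \cite{W}. Part (4) is the Farrell-Hsiang criterion of Bartels and L\"uck \cite[Theorem 1.2]{BL}, in the wreath product form \cite[Proposition 2.19]{W}. None of these depends on the theorem for solvable groups.

\section{Proof of the main theorem}\label{main}

Put $G=BS(m,n)$, $A=\langle a\rangle$, $w=m/n$ and $B=\Z[w,w^{-1}]$. Let $\Gamma=B\rtimes_w\Z$, with product $(x,k)(x',k')=(x+w^kx',k+k')$. The assignments $a\mapsto(1,0)$ and $b\mapsto(0,1)$ define a surjection $\phi\colon G\to\Gamma$ which is injective on $A$. By the defining relation and induction on word length,
\begin{equation}\label{comm}
g\,a^{(mn)^r}g^{-1}\in A\qquad\text{for every word $g$ of length at most $r$.}
\end{equation}

\begin{lem}\label{free}
A subgroup $H\le G$ with $H\cap A=1$ is free.
\end{lem}

\begin{proof}
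By \eqref{comm}, a nontrivial element of a conjugate of $A$ has a nontrivial power in $A$. Hence $H$ meets every conjugate of $A$ trivially. These conjugates are the vertex stabilizers of the Bass-Serre tree of the HNN extension $G$. So $H$ acts freely on a tree without inversion, and is free \cite[I.3.3]{Se}.
\end{proof}

\begin{prop}\label{key}
Let $H\le G$ be finitely generated with $\phi(H)$ cyclic. Then $H$ is free, or has a subgroup $F\times\Z$ of finite index with $F$ free.
\end{prop}

\begin{proof}
By Lemma \ref{free} we may assume that there is $1\ne z\in H\cap A$. Using \eqref{comm}, replace $z$ by a nontrivial power such that $szs^{-1}\in A$ for all $s$ in a finite generating set of $H$. Since $\phi(H)$ is abelian, the elements $szs^{-1}$ and $z$ of $A$ have the same image under $\phi$, so they are equal. Thus $z$ is central in $H$.

The group $F=H\cap\ker\phi$ meets $A$ trivially, so it is free by Lemma \ref{free}, and $F\langle z\rangle=F\times\langle z\rangle$. This is the preimage in $H$ of the nontrivial subgroup $\langle\phi(z)\rangle$ of the cyclic group $\phi(H)$. Hence it has finite index in $H$.
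\end{proof}

If $C\le\Gamma$ is cyclic or trivial, then $\phi^{-1}(C)$ is a directed union of groups $H$ as in Proposition \ref{key}. It therefore satisfies FJCw by Proposition \ref{known} (1) and (2). The solvable group $\Gamma$ satisfies FJCw, by \cite{W} or by Proposition \ref{gamma} below. The Main Theorem now follows from Proposition \ref{known} (3). \qed

\section{A direct proof for the solvable quotient}\label{solv}

In this section we deduce the following case of Wegner's theorem from Proposition \ref{known}.

\begin{prop}\label{gamma}
The group $\Gamma=B\rtimes_w\Z$ satisfies FJCw.
\end{prop}

If $w=\pm1$, then $\Gamma$ is virtually abelian and we are done. So write $w=u/v$ in lowest terms with $|u|\ne|v|$, and put $d=|uv|$. Then $B=\Z[1/d]$. Give $\Gamma$ the word metric for the generators $(1,0)$ and $(0,1)$.

Fix an integer $L\ge1$. Call a subgroup $\Lambda\le\Gamma$ \emph{good} if there are five $\Lambda$-maps $\ell_i\colon\Gamma\to Z_i$ to $\Lambda$-sets with abelian stabilizers, such that on every closed ball of radius $L$ at least one $\ell_i$ is constant. Repetitions among the maps are allowed. Subgroups and conjugates of good subgroups are good.

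Let $M\subset\Z$ be unbounded above, with distinct elements at least $4L$ apart. Write $M^+(j)$ for the least element of $M$ that is at least $j$. For any $k\in\Z$, one of the intervals $[k-L,k+L)$ and $[k+L,k+3L)$ misses $M$. Hence
\begin{equation}\label{two}
j\mapsto M^+(j)\quad\text{or}\quad j\mapsto M^+(j+2L)\quad\text{is constant on }[k-L,k+L].
\end{equation}
Taking $M=t\Z$ and applying these two functions to the second coordinate of $\Gamma$, we see that \emph{$B\rtimes t\Z$ is good for $t\ge4L$}.

\begin{lem}\label{marker}
The subgroup $qB\rtimes\Z$ is good for all sufficiently large $q$ prime to $d$.
\end{lem}

\begin{proof}
Let $Y=\R\times\prod_{p\mid d}\Q_p$. Embedded diagonally, $B$ is a discrete subgroup of $Y$ with fundamental domain $\Omega=[-\frac12,\frac12)\times\prod_{p\mid d}\Z_p$. The group $\Gamma$ acts on $Y$ by $(x,k)y=x+w^ky$, on $\Z$ by $(x,k)j=j+k$, and on $\widehat\Gamma=Y\rtimes_w\Z$ by left multiplication, which is the product of these two actions. We first construct five $\Gamma$-maps from $\widehat\Gamma$ to $\Gamma$-sets with abelian stabilizers such that
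\begin{itemize}
\item[$(*)$] each $y\in Y$ has a neighborhood $U$ for which one of the five maps is constant on $U\times[-L,L]$.
\end{itemize}

\smallskip
\emph{Short orbits.} Put $D=\prod_{0<e<4L}(u^e-v^e)$ and $P=D^{-1}B$. This is a closed discrete $\Gamma$-invariant subgroup of $Y$. Stabilizers of its points meet $B$ trivially, so they are cyclic. Each set $w^kD^{-1}\Omega$ is a fundamental domain for $P$ and a neighborhood of $0$. Our first map sends $(y,k)$ to the unique $z\in P$ with $y-z\in w^kD^{-1}\Omega$. It is equivariant and gives $(*)$ for $y\in P$.

\smallskip
\emph{Long orbits.} If $y\notin P$, then $w^ey-y\notin B$ for $0<|e|<4L$. Fix $\theta\in\{0,\sqrt2\}$. A \emph{box} is a set $B+(I\times K)$, where $I$ is a bounded open interval with endpoints in $\theta+\Q$, and $K\subset\prod_{p\mid d}\Q_p$ is compact and open. There are countably many boxes, and their boundary points have real coordinate in $\theta+\Q$. List as $V_1,V_2,\dots$ the boxes $V$ with $w^eV\cap V=\emptyset$ for $0<|e|<4L$. They cover $Y\setminus P$, because $B$ is closed and $I\times K$ can be an arbitrarily small neighborhood of a given point.

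For $y\notin P$, let the \emph{rank} of an integer $j$ be the least $i$ with $w^{-j}y\in V_i$. Distinct integers less than $4L$ apart have distinct ranks. Define $M_\theta(y)\subset\Z$ by induction on rank: $j$ belongs to $M_\theta(y)$ if and only if no element of $M_\theta(y)$ of smaller rank is less than $4L$ away from $j$. Then distinct elements of $M_\theta(y)$ are at least $4L$ apart, and every integer is within $4L$ of $M_\theta(y)$. Since boxes are $B$-invariant, $M_\theta(\gamma y)=M_\theta(y)+k$ for $\gamma=(x,k)\in\Gamma$. Our other four maps $\widehat\Gamma\to\Z$ are
$$(y,k)\mapsto M_\theta(y)^+(k),\qquad (y,k)\mapsto M_\theta(y)^+(k+2L),\qquad \theta\in\{0,\sqrt2\},$$
extended by $(y,k)\mapsto k$ for $y\in P$. They are equivariant, and the stabilizers in $\Z$ equal $B$.

To check $(*)$ at $y\notin P$, take $\theta=0$ if the real coordinate of $y$ is irrational, and $\theta=\sqrt2$ otherwise. Then no point $w^{-j}y$ lies on the boundary of a box, so the rank of each $j$ is unchanged by a small enough change of $y$. By induction on $i$, whether an integer $j$ of rank $i$ belongs to $M_\theta(y)$ depends only on the ranks of the integers within $4Li$ of $j$. Thus $M_\theta(y')$ agrees with $M_\theta(y)$ on any prescribed finite interval when $y'$ is near $y$. In particular $M_\theta(y')^+=M_\theta(y)^+$ on $[-L,3L]$ for $y'$ near $y$, and \eqref{two} gives $(*)$.

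\smallskip
\emph{Rescaling.} Apply the Lebesgue number lemma to the compact set $\overline\Omega$ and the neighborhoods in $(*)$. We get a neighborhood $O$ of $0$ in $Y$ such that, for each $g\in\Omega\times\{0\}$, one of the five maps is constant on $g\cdot(O\times[-L,L])$. By equivariance the same holds for all $g\in\widehat\Gamma$.

Consider the injective homomorphism
$$c\colon\Gamma\to\widehat\Gamma,\qquad c(x,k)=(d^sx/q,\,k).$$
It carries $qB\rtimes\Z$ onto $\Gamma$. For $p\mid d$, the $p$-adic absolute value of $d^s/q$ does not depend on $q$ and tends to $0$ as $s\to\infty$. For fixed $s$, its real absolute value tends to $0$ as $q\to\infty$. So we can fix $s$ such that, for all large $q$, the finite ball $S$ of radius $L$ about the identity satisfies $c(S)\subset O\times[-L,L]$. Then $c(gS)\subset c(g)\cdot(O\times[-L,L])$ for all $g\in\Gamma$. Composing the five maps with $c$ shows that $qB\rtimes\Z$ is good.
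\end{proof}

\begin{lem}\label{hyper}
There is a finite quotient $\alpha\colon\Gamma\to Q$ such that $\alpha^{-1}(H)$ is good for every hyperelementary $H\le Q$.
\end{lem}

\begin{proof}
For a large prime $t$, the integer $(u^t-v^t)/(u-v)$ has absolute value greater than $1$. It is congruent to $tv^{t-1}$ modulo $u-v$, hence prime to $u-v$. If $q$ is one of its prime factors, then $q\nmid d$ and $w$ has order $t$ modulo $q$; in particular $q>t$. Choose two such pairs $(t_i,q_i)$ with $t_1\ne t_2$, so large that $B\rtimes t_i\Z$ and $q_iB\rtimes\Z$ are good. Each nonabelian group $Q_i=\Z/q_i\rtimes_w\Z/t_i$ is a quotient of $\Gamma$. Let $Q$ be the image of $\Gamma$ in $Q_1\times Q_2$.

Suppose that $H\le Q$ has a cyclic normal subgroup of $p$-power index, and choose $i$ with $t_i\ne p$. Every cyclic normal subgroup of $Q_i$ lies in $\Z/q_i$, so has index divisible by $t_i$. Hence $H$ does not map onto $Q_i$. Its image therefore lies in $\Z/q_i$ or in a conjugate of $\Z/t_i$. Accordingly, $\alpha^{-1}(H)$ lies in $B\rtimes t_i\Z$ or in a conjugate of $q_iB\rtimes\Z$.
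\end{proof}

\begin{proof}[Proof of Proposition \ref{gamma}]
Given $\nu$, put $L=20\nu^2$ and take $\alpha$ from Lemma \ref{hyper}. For $H$ hyperelementary, let $\ell_i\colon\Gamma\to Z_i$ be five maps showing that $\Lambda=\alpha^{-1}(H)$ is good. The join $E=Z_1*\dots*Z_5$ has dimension $4$. As $\Lambda$ preserves each $Z_i$, its action on $E$ is cell preserving with abelian stabilizers.

Let $r_i(g)$ be the minimum of $L$ and the distance from $g$ to $\{g'\mid\ell_i(g')\ne\ell_i(g)\}$. Form the vector
$$\sigma(g)=\sum_{i=1}^5 r_i(g)\,[\ell_i(g)]\in\ell^1(Z_1\sqcup\dots\sqcup Z_5).$$
Some $r_i(g)$ equals $L$, so $\|\sigma(g)\|_1\ge L$. Let $g$ and $g'$ be at distance $1$. If $\ell_i(g)=\ell_i(g')$, then $|r_i(g)-r_i(g')|\le1$, and otherwise $r_i(g)=r_i(g')=1$. Thus $\|\sigma(g)-\sigma(g')\|_1\le10$. It follows that the $\Lambda$-map $f=\sigma/\|\sigma\|_1\colon\Gamma\to E$ is Lipschitz with constant $20/L=1/\nu^2$. Proposition \ref{known} (4) applies with $N=4$.
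\end{proof}

\end{document}
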